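# High-SNR capacity of MIMO phase-noise channels with common, grouped, and separate oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a deterministic $n_r\times n_t$ MIMO channel with stationary phase noise, in which the antennas at each end are divided arbitrarily among oscillators. For every such configuration and every channel matrix with nonzero minors, we determine the high-SNR capacity up to a bounded term. With one oscillator per antenna, the pre-log is $\frac12\min\{n_t,\lceil n_r/2\rceil\}$, which closes the gap left by Yang and Shamai. In this configuration, capacity contains an additional $\log\log\mathrm{SNR}$ term exactly when $n_r$ is even and $n_t>n_r/2$. Under a peak-power constraint and uniformly distributed phases, we also find the constant term whenever the noiseless output identifies the receive phases. This covers the common-oscillator link with an arbitrary channel matrix, whose constant was known for unitary matrices.

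## I. Introduction

Line-of-sight (LoS) MIMO links obtain a well-conditioned channel matrix by spacing their antennas widely. The spacing can exceed the distance over which one oscillator can be shared. A designer must then accept a non-unitary matrix, or several independent sources of phase noise, or both. It is natural to ask what each choice costs in capacity.

For a single antenna, Lapidoth [2] found the capacity up to a term that vanishes at high SNR. Durisi, Tarable, Camarda, Devassy, and Montorsi [1] obtained an expansion of the same accuracy for an $M\times M$ unitary channel with a common oscillator, Wiener phase noise, and a peak-power constraint. For a non-unitary matrix with extreme squared singular values $\lambda_{\max}$ and $\lambda_{\min}$, their bounds differ asymptotically by $(M-\frac12)\log(\lambda_{\max}/\lambda_{\min})$.

Less is known for separate oscillators. The $2\times2$ channel was analyzed in [3] for a restricted class of inputs. Khanzadi, Durisi, and Eriksson [4] treated channels with a single antenna at one end. The closest work is that of Yang and Shamai [5]. For generic matrices, they found the pre-log when only one end has separate oscillators. When both ends do, they proved that it lies between
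$$\tfrac12\min\{n_t,\lceil n_r/2\rceil\}\quad\text{and}\quad\tfrac12\min\{n_t,(n_r-2)^++1\}.$$
These bounds differ by a factor approaching two for large square systems, and we know of no later improvement. Arrays in which groups of antennas share an oscillator appear, for example, in [6].

### Contributions

Theorem 1 gives the capacity up to $O(1)$ for every assignment of antennas to oscillators, under either a peak-power or an average-power constraint. It shows that the lower bound of [5] is the true pre-log. It also identifies the configurations in which a double-logarithmic term is present.

Theorem 2 extends the expansion of [1, Th. 2], with the same $o(1)$ accuracy, to three settings:

- a common oscillator and any nonzero channel matrix;
- one receive oscillator, any transmit configuration, and any matrix of full column rank;
- any configuration with $R$ receive oscillators and $2n_t\le 2n_r-R$, for almost every matrix.

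## II. System Model

### A. The input-output relation

The $n_t$ transmit antennas form $T$ groups of sizes $t_1,\dots,t_T$, and the $n_r$ receive antennas form $R$ groups of sizes $m_1,\dots,m_R$. Each group has its own oscillator. The channel is
$$y_k=e^{j\phi_k}He^{j\theta_k}x_k+w_k,\qquad k=1,\dots,n.\tag{1}$$
The matrix $H$ is deterministic and known at both ends, and the $w_k$ are i.i.d. $\mathcal{CN}(0,I)$. The diagonal matrix $e^{j\theta}$ multiplies the $l$th transmit group by $e^{j\theta_l}$. The matrix $e^{j\phi}$ acts in the same way on the receive groups, and we call it a *receive rotation*.

A phase shared by all receive groups can be moved to the transmitter. We therefore set the first receive phase to zero and regard $\phi_k$ as an element of $\mathbb T^{R-1}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$.

The process $\Theta_k=(\theta_k,\phi_k)$ is stationary and independent of the input and the additive noise. Its differential entropy rate is finite, so that
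$$\gamma=(T+R-1)\log2\pi-h(\{\Theta_k\})<\infty.\tag{2}$$
Independent Wiener oscillators with uniform initial phases satisfy these assumptions. The model of [1] has $T=R=1$. Models B1, B2, and B3 of [5] have $(T,R)=(n_t,n_r)$, $(n_t,1)$, and $(1,n_r)$, respectively.

### B. Power constraints and capacity

We consider the peak-power constraint
$$\|x_k\|^2\le\rho,\qquad k=1,\dots,n,\tag{3}$$
and the weaker average-power constraint
$$\frac1n\sum_{k=1}^n\mathbb E\|x_k\|^2\le\rho.\tag{4}$$
The capacity is
$$C(\rho)=\lim_{n\to\infty}\frac1n\sup I(x^n;y^n).\tag{5}$$
Our lower bounds hold for the limit inferior in (5) and our upper bounds for the limit superior.

### C. Notation

Logarithms are natural, and $U$ denotes the uniform distribution on the space at hand. When the time index $k$ is dropped, $x_l$ and $H_l$ are the entries of $x$ and the columns of $H$ that belong to transmit group $l$. The projection onto receive group $r$ is $\Pi_r$.

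The letter $c$ denotes positive constants that do not depend on $\rho$ or on the input, and $a\lesssim b$ means $a\le cb$. We set
$$d=2n_r-R,$$
the number of real output dimensions that remain after the receive phases are discarded.

## III. The General Case

### A. Asymptotic behavior

Number the transmit groups so that $t_1\ge\dots\ge t_T$, and define $K$, $\chi$, and $\kappa$ as follows.

- If $2n_t\le d$, let $K=T+1$, $\chi=n_t-T/2$, and $\kappa=0$.
- Otherwise, let $K$ be the smallest integer with $2(t_1+\dots+t_K)>d$, and let $\chi=(d+1-K)/2$. Let $\kappa=1$ if $2(t_1+\dots+t_{K-1})=d$, and $\kappa=0$ if not.

**Theorem 1.** *Assume that every square submatrix of $H$ is invertible. Under either (3) or (4),*
$$C(\rho)=\chi\log\rho+\kappa\log\log\rho+O(1),\qquad\rho\to\infty.\tag{6}$$

The hypothesis holds for almost every $H$. Some hypothesis is needed, since $H=I$ splits into parallel channels. Taking all groups of size one gives the following.

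**Corollary 1.** *With one oscillator per antenna at both ends,*
$$C(\rho)=\tfrac12\min\Bigl\{n_t,\Bigl\lceil\frac{n_r}2\Bigr\rceil\Bigr\}\log\rho+\mathbf 1\Bigl\{n_r\text{ even},\ n_t>\frac{n_r}2\Bigr\}\log\log\rho+O(1).\tag{7}$$

Roughly speaking, $K$ transmit groups fill all $d$ output dimensions, and their $K-1$ relative phases use up $K-1$ of them. When $\kappa=1$, the $K$th group adds one signal dimension and one noise dimension. Its power then has no effect on the pre-log, and the order of magnitude of that power can itself carry information.

### B. Three lemmas

Let $\mathcal M$ be a finite product of circles and intervals $[-1,1]$. A *polynomial* on $\mathcal M$ is a polynomial in the interval coordinates and in $e^{\pm j\vartheta}$ for each circle coordinate $\vartheta$. We write $\|p\|$ for the largest modulus of a coefficient of $p$.

The first lemma is a form of Mahler's inequality [7]. The second follows the use of Bézout's theorem in [8]. In both, the constants depend only on the dimension and the degree.

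**Lemma 1.** *There is $\delta>0$ such that $\mathbb E_U|p|^{-\delta}\le c\|p\|^{-\delta}$ for all $p\not\equiv0$. Consequently, for every distribution $P$ on $\mathcal M$,*
$$\mathbb E_P\log|p|\ge\log\|p\|-c\bigl(1+D(P\|U)\bigr).\tag{8}$$

*Proof.* In one variable $v$, lying on the unit circle or in $[-1,1]$, write $|p|=|a|\prod_{i\le\nu}|v-\zeta_i|$. We have
$$\|p\|\le2^\nu|a|\prod_i\max(1,|\zeta_i|),\qquad\mathbb E_U|v-\zeta|^{-1/2}\lesssim\max(1,|\zeta|)^{-1/2}.$$
Hölder's inequality gives the claim for $\delta\le1/(2\nu)$. In several variables, integrate one variable at a time, each time keeping the coefficient that contains the largest monomial. Inequality (8) is the Donsker–Varadhan inequality applied to $\delta\log(\|p\|/|p|)$. ∎

**Lemma 2.** *Let $F:\mathcal M\to\mathbb R^{\dim\mathcal M}$ be polynomial with $\det F'\not\equiv0$, and let $X$ have finite differential entropy. Then*
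$$h(F(X))\ge h(X)+\mathbb E\log|\det F'(X)|-c.\tag{9}$$

*Proof.* By the area formula, $h(F(X))=h(X)+\mathbb E\log|\det F'(X)|-H(X\mid F(X))$. Bézout's theorem bounds the number of regular preimages of a point, and hence the last entropy. ∎

Let $Q(y)$ list the real and imaginary parts of $\bar y_iy_{i'}$ for all antennas $i,i'$ in the same receive group. It is invariant under receive rotations. We shall use the auxiliary channel
$$\tilde y=e^{j\psi}(u+w),\tag{10}$$
where $\psi$ is uniform on $\mathbb T^R$, $w\sim\mathcal{CN}(0,I)$, and $u,\psi,w$ are independent.

**Lemma 3.**

*(a) If the range of $u$ is covered, up to receive rotations, by $\mathcal N$ unit balls, then $I(u;\tilde y)\le\log\mathcal N+1$.*

*(b) If $a\ge1$, $\|u\|\lesssim a$, and $F$ consists of components of $Q/a$, then $I(u;\tilde y)\ge h(F(u))-c$.*

*(c) Any ball of radius $a\ge1$ in $\mathbb C^m$ is covered, up to multiplication by unimodular scalars, by $ca^{2m-1}$ unit balls.*

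*Proof.* (a) Write $u=e^{j\varphi}(\hat u+\xi)$, where $\hat u$ is a center and $\|\xi\|\le1$. Then $\tilde y=e^{j\psi'}(\hat u+\xi+w')$, where $(\psi',w')$ is distributed as $(\psi,w)$ and is independent of $u$. Hence $I(u;\tilde y)\le H(\hat u)+I(\xi;\xi+w'\mid\hat u)\le\log\mathcal N+1$.

(b) We have $F(\tilde y)=F(u+w)$ and $\mathbb E\|F(u+w)-F(u)\|^2\le c$. Thus $h(F(u)\mid\tilde y)\le c$.

(c) Choose orthonormal coordinates in which the center is a nonnegative multiple of the first basis vector. Rotate each point so that its first coordinate is nonnegative. The rotated points lie in a real $(2m-1)$-dimensional box of side $2a$. ∎

### C. Capacity upper bound

We prove the upper bound in (6) under (4). Rescaling $\rho$, we may assume that $\|H\|\le1$. The plan is to sort the inputs into types according to their scales. For each type, we compare the number of distinguishable outputs with the number that phase noise alone produces.

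**Step 1: Removing the memory.** As in [2] and [9], let $S_k=(x_k,\Theta^{k-1})$. Given $S_k$, the output $y_k$ is independent of $(x^n,y^{k-1})$. Therefore $I(x^n;y^n)\le\sum_kI(S_k;y_k)$.

Fix $k$ and drop it. Let $\tilde y=e^{j\psi'}y$, with $\psi'$ uniform on $\mathbb T^R$ and independent of everything else. Then
$$I(S;y)\le I(S;\tilde y)+I(\psi';\tilde y\mid S).$$
The rotation $\psi'$ affects $\tilde y$ only by translating $\Theta$. The last term is thus at most $(T+R-1)\log2\pi-h(\Theta\mid S)\le\gamma$. Moreover, $\tilde y$ is the output of (10) with $u=He^{j\theta}x$. The chain rule gives
$$I(S;y)\le I(u;\tilde y)-I(\theta;\tilde y\mid S)+\gamma.\tag{11}$$

**Step 2: Types.** Assume for now that $K\ge2$. Given $x$, relabel the transmit groups so that the norms $a_l=\|x_l\|$ are nonincreasing. In this subsection, $t_l$ refers to the relabeled groups. By the definition of $K$,
$$s:=t_1+\dots+t_{K-1}\le d/2<n_r.$$
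Inputs with $a_1\le1$ form one type, whose outputs are covered by $c$ unit balls. Assume next that $a_1>1$.

Let $u_l=H_lx_l$, and define
$$b_r=\|\Pi_ru_1\|/a_1\le1,\qquad B=\sum_rb_r\Pi_r.$$
Every $t_1\times t_1$ submatrix of $H_1$ is invertible, so among any $t_1$ entries of $u_1$ one has modulus $\gtrsim a_1$. Hence *all but at most $t_1-1$ diagonal entries of $B$ are $\gtrsim1$.* These entries number more than $s-t_1$, so the hypothesis on $H$ yields
$$\Bigl\|B\sum_{l=2}^{K-1}H_lv_l\Bigr\|\gtrsim\|(v_2,\dots,v_{K-1})\|\quad\text{for all }v_2,\dots,v_{K-1}.\tag{12}$$

The contribution of the remaining groups is measured by
$$\eta=\max\Bigl\{1,\ \max_{l\ge K}\operatorname{dist}\bigl(Bu_l,\ \operatorname{span}_{\mathbb C}(Bu_2,\dots,Bu_{K-1})\bigr)\Bigr\},\tag{13}$$
with $\eta=1$ if $K=T+1$. Note that $\eta\le\max(1,a_{K-1})$.

Round the numbers $\max(1,a_l)$ for $l<K$, the number $\eta$, and the numbers $\max(b_r,\eta/a_1)$ up to integer powers of two. Call the results $\alpha_l$, $\hat\eta$, and $\beta_r$. The *type* $\tau$ of $x$ consists of these numbers and the relabeling.

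**Step 3: Counting outputs.** We claim that the vectors $He^{j\theta}x$, with $x$ of type $\tau$ and $\theta$ arbitrary, are covered up to receive rotations by
$$\mathcal N_\tau\lesssim\alpha_1^{-1}\,\hat\eta^{\,d+1-2s}\prod_{l<K}\alpha_l^{2t_l}\prod_r\beta_r\tag{14}$$
unit balls.

For each $l\ge K$, project $Bu_l$ onto the span in (13). This writes $u_l$ as $\sum_{l'=2}^{K-1}H_{l'}v_{l'}$ plus a remainder whose image under $B$ has norm at most $\eta$. By (12), $\|v_{l'}\|\lesssim a_l\le a_{l'}$. Collecting terms, we get
$$u=\sum_{l<K}H_lz_l+v,\qquad z_1=e^{j\theta_1}x_1,\quad\|z_l\|\lesssim\alpha_l,$$
with $\|v\|\lesssim a_1$ and $\|Bv\|\lesssim\eta$. In particular,
$$\|\Pi_rv\|\lesssim\min(a_1,\eta/b_r)\lesssim\hat\eta/\beta_r.$$

Assign to each receive antenna $i$ the value $\beta_{r(i)}$ of its group $r(i)$. As coordinates for $z_1$, use the $t_1$ entries of $H_1z_1$ with the smallest values. This change of coordinates is bi-Lipschitz. Coordinate $i$ lies in a disc of radius $\beta_{r(i)}\alpha_1\ge\hat\eta/2$.

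By Step 2, the largest of these $t_1$ values, and the values of all unused antennas, are $\gtrsim1$. A global phase rotation, which is a receive rotation, makes the coordinate with the largest value real. Hence $(z_1,\dots,z_{K-1})$ lies within distance $\hat\eta$ of one of at most
$$c\Bigl(\frac{\alpha_1}{\hat\eta}\Bigr)^{2t_1-1}\prod_r\beta_r^{2m_r}\prod_{l=2}^{K-1}\Bigl(\frac{\alpha_l}{\hat\eta}\Bigr)^{2t_l}$$
points.

Each such point confines $\Pi_ru$ to a ball of radius $c\hat\eta/\beta_r$. By Lemma 3(c), the product of these balls is covered up to receive rotations by $c\prod_r(\hat\eta/\beta_r)^{2m_r-1}$ unit balls. Multiplying the two counts gives (14), because $\sum_r(2m_r-1)=d$.

**Step 4: The phase noise.** Let $\mathcal E_\tau=\alpha_2\cdots\alpha_{K-1}\hat\eta$, and let $\mathcal E_\tau=1$ for the type with $a_1\le1$. We claim that
$$I(\theta;\tilde y\mid S)\ge\mathbb E\log\mathcal E_\tau-c(1+\gamma).\tag{15}$$

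Fix a value of $S$. Let $\mathcal L$ contain those $l\in\{2,\dots,K-1\}$ with $a_l>1$. If $\eta>1$, add one index $l\ge K$ that attains the maximum in (13). In that case all of $a_2,\dots,a_{K-1}$ exceed one. If $\mathcal L$ is empty, then $\mathcal E_\tau=1$ and there is nothing to prove.

By (12) and (13), the Gram determinant of $(Bu_l)_{l\in\mathcal L}$ is $\gtrsim\mathcal E_\tau^2$. The Cauchy–Binet formula gives a set $\mathcal I$ of $p=|\mathcal L|$ antennas with
$$\bigl|\det(b_{r(i)}u_{l,i})_{i\in\mathcal I,\,l\in\mathcal L}\bigr|\gtrsim\mathcal E_\tau.$$
For $i\in\mathcal I$, let $i'$ be an antenna of the same receive group at which $|u_{1,i'}|$ is largest. Then $|u_{1,i'}|\gtrsim b_{r(i)}a_1$. Put $f_i(y)=\bar y_iy_{i'}/a_1$.

Recall that $u=\sum_le^{j\theta_l}u_l$. For $l\in\mathcal L$, the derivative $\partial f_i(u)/\partial\theta_l$ contains only the powers $-1,0,1$ of $e^{j\theta_1}$. The coefficient of $e^{j\theta_1}$ is
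$$-je^{-j\theta_l}\,\bar u_{l,i}\,u_{1,i'}/a_1.$$
Consequently, the coefficient of $\exp\bigl(jp\theta_1-j\sum_{l\in\mathcal L}\theta_l\bigr)$ in $\det(\partial f_i(u)/\partial\theta_l)$ has modulus
$$\bigl|\det(\bar u_{l,i}u_{1,i'}/a_1)\bigr|\gtrsim\mathcal E_\tau.$$
By multilinearity, we can replace each $f_i$ by its real or imaginary part and lose at most a factor $2^p$. Call the resulting real map $F$.

Condition further on $\theta_{\mathcal L^c}$, and apply Lemmas 3(b), 2, and 1 in turn. With $P$ the distribution of $\theta$ given the fixed value of $S$, we obtain
$$I(\theta;\tilde y)\ge h\bigl(F(u)\mid\theta_{\mathcal L^c}\bigr)-c\ge h(\theta_{\mathcal L}\mid\theta_{\mathcal L^c})+\log\mathcal E_\tau-c\bigl(1+D(P\|U)\bigr).$$
Now $h(\theta_{\mathcal L}\mid\theta_{\mathcal L^c})\ge-D(P\|U)$, and the average of $D(P\|U)$ over $S$ is at most $\gamma$. This proves (15).

**Step 5: Summing over types.** Define
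$$W_\tau=\hat\eta^{\,d-2s}\prod_{l<K}\alpha_l^{2t_l-1}\prod_r\beta_r,$$
so that $\mathcal N_\tau/\mathcal E_\tau\lesssim W_\tau$. For the type with $a_1\le1$, set $W_\tau=\alpha_1=1$. Combining (11), Lemma 3(a), (14), and (15), and then using Gibbs' inequality, we find
$$I(S;y)\le H(\tau)+\mathbb E\log W_\tau+c\le\log\sum_\tau W_\tau e^{-\alpha_1^2/\rho}+\frac{\mathbb E\alpha_1^2}{\rho}+c.\tag{16}$$

Fix the relabeling and fix $\alpha_1=\alpha$. The sums over $\beta_r\le1$ and over $\alpha_l\le\alpha$ are geometric. If $K\le T$, the sum over $1\le\hat\eta\le\alpha$ is $\lesssim\alpha^{d-2s}$ when $2s<d$. When $2s=d$, which requires $\kappa=1$, it equals $1+\log_2\alpha$. If $K=T+1$, only $\hat\eta=1$ occurs. In all cases,
$$\sum_{\tau:\ \alpha_1=\alpha}W_\tau\lesssim\alpha^{2\chi}(1+\log\alpha)^\kappa.$$

If $K=1$, let the type be the dyadic rounding $\alpha_1$ of $\max(1,\|x\|)$, and discard the second term in (11). By Lemma 3(c), inequality (16) then holds with $W_\tau=\alpha_1^d=\alpha_1^{2\chi}$.

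Since $\chi>0$, the sum in (16) is $\lesssim\rho^\chi(\log\rho)^\kappa$. Also $\alpha_1^2\le4(1+\|x\|^2)$. Averaging (16) over $k$ and using (4) completes the proof of the upper bound. ∎

### D. Capacity lower bound

We return to the ordering $t_1\ge\dots\ge t_T$. The lower bound rests on a rank computation.

**Lemma 4.** *Let $V$ be spanned by $N\le n_r$ columns of $H$. At almost every $u\in V$, the following hold.*

*(a) The derivative of $Q$ along $V$ has rank at least $\min(2N-1,d)$.*

*(b) If $2N=d$ and $V'$ is spanned by $V$ and one more column, the derivative of $Q$ along $V'$ has rank at least $d$.*

*Proof.* Write $u(\lambda)=\sum_r\lambda_r\Pi_ru$. If $u$ has no zero entry, the derivative of $Q$ at $u$ has kernel $\{ju(\lambda):\lambda\in\mathbb R^R\}$. Its rank along a complex subspace $V'\supseteq V$ is therefore $2\dim_{\mathbb C}V'-\nu$. Here $\nu$ is the complex dimension of the space of $\lambda\in\mathbb C^R$ that solve
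$$u(\lambda)\in V',\qquad u'(\lambda)\in\overline{V'},\tag{17}$$
with $u'=\bar u$.

The minors of this linear system are polynomials in $(u,u')\in V\times\overline V$. A nonzero polynomial is nonzero at almost every pair $(u,\bar u)$. It thus suffices to bound $\nu$ at one pair $(u,u')$.

Let $q=n_r-N$. By the hypothesis on $H$, any $q+1$ antennas form the support of a vector in $V$, and this vector is unique up to scaling. The same holds for $\overline V$.

(a) Take $V'=V$. Choose $u$ and $u'$ with supports of size $q+1$ that each meet $\min(q+1,R)$ receive groups. Arrange that they meet a common group and together meet $\min(2q+1,R)$ groups. By uniqueness, (17) forces $\lambda$ to be constant on all of these groups. Thus $\nu\le\max(1,R-2q)$, and the rank is at least $\min(2N-1,d)$.

(b) Here $R=2q$. Choose supports with one antenna in each of $q+1$ groups, such that exactly two groups are shared. All groups are then met. If a solution $\lambda$ vanishes on the two shared groups, $u(\lambda)$ has at most $q-1$ nonzero entries. Nonzero vectors of $V'$ have at least $q$ nonzero entries, so $u(\lambda)=0$. Likewise $u'(\lambda)=0$, and so $\lambda=0$. Hence $\nu\le2$, and the rank is at least $2(N+1)-2=d$. ∎

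We now prove the lower bound in (6) under (3). Both ends can add independent uniform phases to their groups. We may therefore work with the memoryless channel (10), where $u=He^{j\theta}x$ and $\theta$ is uniform.

For fixed $x$, the vector $e^{-j\theta_1}u$ ranges over a set covered by $c\prod_{l\ge2}\max(1,\|x_l\|)$ unit balls. Lemma 3(a) and (b) give
$$C(\rho)\ge I(u;\tilde y)-I(\theta;\tilde y\mid x)\ge h(F(u))-\sum_{l\ge2}\mathbb E\log\max(1,\|x_l\|)-c,\tag{18}$$
for any map $F$ made of components of $Q/\sqrt\rho$.

*The case $\kappa=0$.* Activate $N=\min(n_t,\lfloor d/2\rfloor+1)\le n_r$ antennas, chosen from the first $\min(K,T)$ groups. On them send $\sqrt\rho\,\zeta$, with $\zeta$ uniform on the unit ball of $\mathbb C^N$. The rotated vector $\zeta'=e^{j\theta}\zeta$ has the same distribution.

Let $p=\min(2N-1,d)$. By Lemma 4(a), some $p$ components of $Q(H\zeta')$ have a nonzero polynomial Jacobian determinant with respect to some $p$ real coordinates of $\zeta'$. Use these components for $F$, and condition on the other coordinates. Lemmas 1 and 2 give $h(F(u))\ge\frac p2\log\rho-c$. By (18),
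$$C(\rho)\ge\tfrac12\bigl(p+1-\min(K,T)\bigr)\log\rho-c=\chi\log\rho-c.$$

*The case $\kappa=1$.* The first $K-1$ groups contain $N=d/2$ antennas. On them send $\sqrt\rho\,\zeta$, with $\zeta$ uniform on the ball of radius $\frac12$. On one antenna of group $K$, send $\sqrt\rho\,a$. Here $a$ is independent of $\zeta$ and has density proportional to $1/a$ on $[\rho^{-1/2},a_0]$, for a small constant $a_0\le\frac12$. Then
$$h(a)=\mathbb E\log a+\log\log(a_0\sqrt\rho).$$

By Lemma 4(a) and (b), we can choose $d$ components of $Q(u/\sqrt\rho)$ and $d-1$ real coordinates of $\zeta'$ with the following property. The Jacobian determinant with respect to these coordinates and $a$ is, at $a=0$, a nonzero polynomial in $(\zeta',\theta_K)$. For small $a_0$, one of its coefficients stays bounded away from zero for all $a\in[0,a_0]$.

Condition on $\theta_K$ and on the remaining coordinate of $\zeta'$. Lemma 2, together with Lemma 1 applied for each fixed $a$, gives
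$$h(F(u))\ge\tfrac d2\log\rho+\mathbb E\log a+\log\log\rho-c.$$
The sum in (18) is at most $\frac{K-1}2\log\rho+\mathbb E\log a$. Hence $C(\rho)\ge\chi\log\rho+\log\log\rho-c$. This completes the proof of Theorem 1. ∎

*Remark (LoS MIMO).* Consider an $M\times M$ matrix that equals $(\omega^{il})_{0\le i,l<M}$ up to row and column phases, where $|\omega|=1$ and $1,\omega,\dots,\omega^{M-1}$ are distinct. This is the usual model for parallel uniform linear arrays, and it includes the Fourier matrix. Some of its minors may vanish, but Theorem 1 still holds when $T=M$. Indeed, with $t_l=1$ the upper bound uses only that the entries are nonzero and the columns are independent. The lower bound uses only maximal minors of consecutive columns, which are nonzero Vandermonde determinants.

## IV. The Identifiable Case

### A. Asymptotic behavior

For $z\in\mathbb C^{n_t}$ and $\varphi\in\mathbb T^{R-1}$, let $f(z,\varphi)=e^{j\varphi}Hz$. We call the channel *identifiable* if $H$ has full column rank and, for almost every $z$:

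- $f$ is an immersion at $(z,0)$;
- the equation $f(v,\varphi)=Hz$ has no solution other than $(v,\varphi)=(z,0)$.

**Proposition 1.** *If $R=1$, every $H$ of full column rank gives an identifiable channel. If $2n_t\le d$, almost every $H$ does.*

*Proof.* The first claim is immediate. For the second, the immersion property follows from the bound $\nu\le1$ in the proof of Lemma 4(a). For uniqueness, we use a dimension count of the kind familiar from phase retrieval [10].

By Fubini's theorem and a linear change of variables, it suffices to treat the first basis vector $z$ for almost every $H$. Write $H=[h_1,H']$, where $h_1$ has no zero entry, and write $v=(v_1,v')$. The equation becomes
$$H'v'=(e^{-j\varphi}-v_1I)h_1.$$
If $v'=0$, it forces $v_1=1$ and $\varphi=0$. If $v'\ne0$, it imposes $2n_r$ independent real conditions on $H'$. The pair $(v,\varphi)$ has only $2n_t+R-1<2n_r$ real parameters. The matrices $H'$ that admit such a solution therefore form a null set. ∎

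For a complex matrix $A$, let $\operatorname{vol}A=\det(\operatorname{Re}A^{\mathsf H}A)^{1/2}$. Define
$$J_1(z)=\operatorname{vol}[H,\ jH,\ j\Pi_2Hz,\dots,j\Pi_RHz],$$
$$J_0(z)=\operatorname{vol}[jH_1z_1,\dots,jH_Tz_T,\ j\Pi_2Hz,\dots,j\Pi_RHz].$$
These are the volume elements of the set of all noiseless outputs and of the set swept out by the phases alone. With $\theta$ uniform on $\mathbb T^T$, set
$$g(x)=\exp\mathbb E\log\frac{J_1(e^{j\theta}x)}{J_0(e^{j\theta}x)}.\tag{19}$$

**Theorem 2.** *Assume that the channel is identifiable and that each $\Theta_k$ is uniformly distributed. Under (3),*
$$C(\rho)=\Bigl(n_t-\frac T2\Bigr)\log\frac{\rho}{\pi e}+\log\int_{\|x\|\le1}g(x)\,dx-h(\{\Theta_k\})+h(\{\phi_k\})+o(1),\tag{20}$$
*where $h(\{\phi_k\})=0$ if $R=1$.*

The proof is given in the appendix. For Wiener oscillators, the two entropy rates are the differential entropies of the increments of $\Theta_k$ and $\phi_k$.

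### B. The non-unitary common-oscillator link

**Corollary 2.** *Let $T=R=1$, and let each $\theta_k$ be uniform. Let $H\ne0$ be arbitrary, and let $\lambda_1,\dots,\lambda_N$ be the nonzero eigenvalues of $H^{\mathsf H}H$. Under (3),*
$$\begin{aligned}C(\rho)={}&\bigl(N-\tfrac12\bigr)\log\frac\rho e-\log\Bigl[\bigl(N-\tfrac12\bigr)\Gamma(N)\Bigr]+\tfrac12\log\pi-h(\{\theta_k\})\\&+\sum_{i=1}^N\log\lambda_i+\log\mathbb E\Bigl[\Bigl(\sum_{i=1}^N\lambda_i|v_i|^2\Bigr)^{-1/2}\Bigr]+o(1),\end{aligned}\tag{21}$$
*where $v$ is uniform on the unit sphere of $\mathbb C^N$.*

*Proof.* By the singular value decomposition, we may take $H=\operatorname{diag}(\sqrt{\lambda_1},\dots,\sqrt{\lambda_N})$. Then $g(x)=\prod_i\lambda_i/\|Hx\|$. Integrating in polar coordinates in (20) gives (21). ∎

For unitary $H$ the two eigenvalue terms vanish, and (21) reduces to [1, Th. 2]. For other matrices, (21) removes the asymptotic gap between the bounds of [1, Th. 3].

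## V. Examples

For a full-rank $2\times2$ common-oscillator link, $|v_1|^2$ is uniform on $[0,1]$. The eigenvalue terms in (21) then sum to
$$\log\frac{2\lambda_1\lambda_2}{\sqrt{\lambda_1}+\sqrt{\lambda_2}}.$$

For one transmit antenna and a channel vector $H$ without zero entries, $g(x)=\|H\|/|x|$. Theorem 2 gives
$$C(\rho)=\tfrac12\log\frac{\rho\|H\|^2}{\pi e}+\log2\pi-h(\{\Theta_k\})+h(\{\phi_k\})+o(1).$$
In [4], the corresponding constant for separate receive oscillators with memory is bounded from both sides under (4).

The table evaluates Theorem 1 for several square systems.

| Size | Antennas per oscillator | Pre-log from [5] | $\chi$ | $\kappa$ |
|---|---|---|---|---|
| $2\times2$ | 1 | $1/2$ | $1/2$ | 1 |
| $4\times4$ | 1 | between $1$ and $3/2$ | $1$ | 1 |
| $5\times5$ | 1 | between $3/2$ and $2$ | $3/2$ | 0 |
| $8\times8$ | 1 | between $2$ and $7/2$ | $2$ | 1 |
| $8\times8$ | 2 | not treated | $9/2$ | 1 |
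| $8\times8$ | 4 | not treated | $13/2$ | 0 |
| $8\times8$ | 8 | $15/2$ | $15/2$ | 0 |

## VI. Conclusions

For generic channel matrices, we have determined all unbounded terms in the high-SNR capacity, for every oscillator configuration. A large square array with separate oscillators retains about one quarter of its coherent pre-log. Sharing each oscillator between two antennas raises this fraction to about five eighths.

We have obtained the constant term only in the settings of Section IV. It remains open elsewhere, in particular when $\kappa=1$. Our results are asymptotic and do not say at which SNR the expansions become accurate.

## Appendix: Proof of Theorem 2

The argument adapts the Laplace-method analysis of Jeffreys' prior by Clarke and Barron [11] to singular Jacobians and phases with memory.

### A. Preliminaries

Put $\epsilon=\rho^{-1/2}$ and $\chi=n_t-T/2$. After rescaling, the channel is
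$$y=e^{j\phi}(Hz+\epsilon w),\qquad z=e^{j\theta}x,\quad\|x\|\le1.$$
Let $\gamma_\phi=(R-1)\log2\pi-h(\{\phi_k\})$. As $m$ grows, $D(P_{\Theta^m}\|U)/m$ and $D(P_{\phi^m}\|U)/m$ increase to $\gamma$ and $\gamma_\phi$, respectively. We must show that
$$C(\rho)=\chi\log\frac\rho\pi-T\log2\pi+\log\int_{\|x\|\le1}g-\chi+\gamma-\gamma_\phi+o(1).\tag{22}$$

*The singular set.* Define
$$\sigma(z)=\inf_{(v,\varphi)\ne(z,0)}\frac{\|f(v,\varphi)-Hz\|}{\|v-z\|+\|e^{j\varphi}-I\|}\le\|H\|.$$
This function is positive almost everywhere. Indeed, the ratio is bounded below near $(z,0)$ by the immersion property, for large $v$ by the rank of $H$, and elsewhere by uniqueness and compactness.

We use two standard facts [12]. Semialgebraic sets are closed under projection, so $\sigma$ is semialgebraic. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial.

The second fact, applied to the graph of $\sigma$, gives an identity $\sum_{i\ge i_0}p_i(z)\sigma(z)^i=0$ with $p_{i_0}\not\equiv0$. Hence $|p_{i_0}(z)|\lesssim\sigma(z)$ whenever $\|z\|\le2$ and $\sigma(z)>0$. Multiply $p_{i_0}$ by a nonzero polynomial that vanishes on $\{\sigma=0\}$, by $\prod_l\|z_l\|^2$, and by a small constant. This yields a nonzero real polynomial $\Upsilon$ that vanishes whenever some $z_l=0$ and satisfies
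$$\sigma(z)\ge|\Upsilon(z)|,\qquad\|z\|\le2.\tag{23}$$

Let $\mathcal Z$ be the set of $x$ such that $\Upsilon(e^{j\theta}x)=0$ for all $\theta$. It is closed, null, and invariant under transmit rotations. For $x\notin\mathcal Z$ with $\|x\|\le2$, both $J_0^2(e^{j\theta}x)$ and $J_1^2(e^{j\theta}x)$ are nonzero polynomials in $\theta$. By Lemma 1, their logarithms are uniformly integrable, locally in $x$. Thus $g$ is positive and continuous at such $x$.

Next, complete the $T$ orthonormal phase directions $jz_l/\|z_l\|$ to an orthonormal basis of $\mathbb R^{2n_t}$. Each of the $2\chi$ added directions multiplies the volume by at most $\|H\|$. Therefore
$$g(x)\le\|H\|^{2\chi}\prod_l\|x_l\|^{-1},$$
and $g$ is integrable on bounded sets.

*The information density.* Let $p(y\mid x)$ be the density of one output. Given a density $\mu$ on $\mathbb C^{n_t}$, let $q(y)$ be the output density when $z\sim\mu$ and $\phi$ is uniform and independent of $z$. Then
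$$\imath:=\log\frac{p(y\mid x)}{q(y)}-\chi\log\frac\rho\pi+T\log2\pi=\log\frac{(\pi\epsilon^2)^\chi A_\epsilon}{B_\epsilon},\tag{24}$$
where
$$A_\epsilon=\iint e^{-\|w+(Hz-f(e^{j\vartheta}z,\varphi))/\epsilon\|^2}d\vartheta\,d\varphi,$$
$$B_\epsilon=\iint\mu(v)\,e^{-\|w+(Hz-f(v,\varphi))/\epsilon\|^2}dv\,d\varphi.$$

Fix $w$, and let $z\to z_*$ as $\epsilon\to0$. Suppose that $\Upsilon(z_*)\ne0$ and that $\mu$ is positive and continuous at $z_*$. By (23), each integral receives only $O(e^{-c/\epsilon^2})$ from outside a fixed neighborhood of $(\vartheta,\varphi)=0$ or of $(v,\varphi)=(z_*,0)$. Inside that neighborhood, rescale by $\epsilon$ and use dominated convergence. Evaluating the limiting Gaussian integrals gives
$$\imath\to\log\frac{J_1(z_*)}{\mu(z_*)J_0(z_*)}-\|\Pi w\|^2.\tag{25}$$
Here $\Pi$ is the orthogonal projection onto a real subspace of dimension $2\chi$, so that $\mathbb E\|\Pi w\|^2=\chi$.

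We shall also use the elementary inequalities
$$\tfrac12\|b\|^2-\|w\|^2\le\|w+b\|^2\le2\|b\|^2+2\|w\|^2.\tag{26}$$

### B. Lower bound

Fix $G>0$. Let the inputs be i.i.d. with density $\mu=\min(g,G)/Z$ on the unit ball, where $Z$ is the normalizing constant. This density is invariant under transmit rotations. The $z_k$ are therefore i.i.d. with density $\mu$ and independent of $\{\Theta_k\}$. We have
$$I(x^n;y^n)=nI(x_1;y_1)+D\bigl(P_{x^ny^n}\|P_{x_1y_1}^{\otimes n}\bigr)-D\bigl(P_{y^n}\|P_{y_1}^{\otimes n}\bigr).\tag{27}$$

*The first term.* By (23) and (26),
$$A_\epsilon\gtrsim\epsilon^{T+R-1}e^{-2\|w\|^2},\qquad B_\epsilon\lesssim e^{\|w\|^2}\bigl(\epsilon/|\Upsilon(z)|\bigr)^{2n_t+R-1}.$$
Hence $\imath\ge-c-3\|w\|^2+(2n_t+R-1)\log|\Upsilon(z)|$, and this lower bound is integrable by Lemma 1. Fatou's lemma and (25) give
$$\liminf_{\epsilon\to0}\mathbb E\imath\ge\mathbb E\log\frac{g(x)}{\mu(x)}-\chi\ge\log Z-\chi.$$

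*The second term.* Let $\hat\Theta_k$ be the least-squares estimate of $\Theta_k$ from $(x_k,y_k)$. By (23), it converges almost surely to $\Theta_k$ as $\epsilon\to0$. Fix $m$. By data processing, superadditivity over blocks, and stationarity, the second term is at least
$$\lfloor n/m\rfloor\,D\bigl(P_{\hat\Theta^m}\|P_{\hat\Theta_1}^{\otimes m}\bigr).$$
Divergence is jointly lower semicontinuous under weak convergence. The limit inferior of the last divergence is thus at least $D(P_{\Theta^m}\|U)$.

*The third term.* By data processing, this divergence is at most $D(P_{\phi^n}\|U)\le n\gamma_\phi$.

Divide (27) by $n$. Letting $n\to\infty$, then $\epsilon\to0$, and finally $m,G\to\infty$ proves the lower bound in (22).

### C. Upper bound

For $G>0$ and $0<\delta<1$, define
$$\omega(v)=\delta+G\bigl(1-\operatorname{dist}(v,\mathcal Z)/\delta\bigr)^+,$$
$$\mu(v)=\frac1Z\Bigl(g(v)+\omega(v)\prod_l\|v_l\|^{-1}\Bigr)\mathbf 1\{\|v\|\le1+\delta\},$$
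where $Z$ is again the normalizing constant. The extra mass near $\mathcal Z$ will prevent the transmitter from gaining by singular inputs. For fixed $G$, dominated convergence shows that $Z\to\int_{\|x\|\le1}g$ as $\delta\to0$.

*A uniform estimate.* Fix $x$. Let $\imath'$ be defined as in (24), but with both densities conditioned on $\phi$. This amounts to setting $\varphi=0$ in $A_\epsilon$ and $B_\epsilon$ instead of integrating over it. Since $\phi$ is uniform,
$$\mathbb E\,e^{\imath-\imath'}=\int p(y\mid x)\,dy=1.\tag{28}$$

Let $\epsilon<\delta$, and let $\omega_*\ge\delta$ be the minimum of $\omega$ within distance $\epsilon$ of $z$. By (26) and the rank of $H$, the modified integrals satisfy
$$A'_\epsilon\lesssim e^{\|w\|^2}\prod_l\frac{\epsilon}{\max(\|x_l\|,\epsilon)},\qquad B'_\epsilon\gtrsim\frac{\omega_*}{Z}\,\epsilon^{2n_t}e^{-2\|w\|^2}\prod_l\frac1{\|x_l\|+\epsilon}.$$
It follows that
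$$\imath'\le c+3\|w\|^2+\log(Z/\omega_*),\tag{29}$$
with $c$ independent of $x$, $\epsilon$, $\delta$, and $G$. By (28) and (29), the positive part of $\imath$ is uniformly integrable. Also $\mathbb E\imath\le\mathbb E\imath'$, by (28) and Jensen's inequality.

Now let $x\to x_*$ as $\epsilon\to0$. If $x_*\notin\mathcal Z$, apply the reverse Fatou lemma to (25) and use $\mu\ge g/Z$. If $x_*\in\mathcal Z$, use (29) and the fact that $\omega_*\to\delta+G$. We obtain
$$\limsup_{\epsilon\to0}\mathbb E\imath\le\begin{cases}\log Z-\chi,&x_*\notin\mathcal Z,\\ \log Z-\log G+c_0,&x_*\in\mathcal Z,\end{cases}\tag{30}$$
where $c_0$ does not depend on $\delta$ or $G$.

*Accounting for memory.* Fix $m$ and a positive continuous function $\ell$ on $(\mathbb T^{R-1})^m$ with $\mathbb E_U\ell=1$. Choose $G$ so that
$$\log G\ge c_0+\chi+2\max|\log\ell|.$$
Let $q_m$ be the density of $y^m$ when the $z_k$ are i.i.d. with density $\mu$ and, independently, $\phi^m$ has density $\ell$ with respect to $U$. Then
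$$q_m(y^m)=\Lambda\prod_{k\le m}q(y_k).$$
The factor $\Lambda$ is an average of $\ell(\phi^m+\varphi^m)$, weighted by the normalized integrands of the $B_\epsilon$. In particular, it lies between $\min\ell$ and $\max\ell$.

Consider any sequence of input blocks $x^m$ that converges as $\epsilon\to0$. If no limit point $x_{*,k}$ lies in $\mathcal Z$, the concentration that led to (25) gives $\Lambda\to\ell(\phi^m)$ almost surely. If one of them does, the choice of $G$ in (30) compensates for the worst possible value of $\Lambda$. By compactness,
$$\limsup_{\epsilon\to0}\ \sup_{x^m}\ \mathbb E\Bigl[\sum_{k\le m}\imath_k-\log\Lambda\Bigr]\le m(\log Z-\chi)-\mathbb E\log\ell(\phi^m).\tag{31}$$

Padding the input if necessary, let $n$ be a multiple of $m$. Apply the duality bound [9, Th. 5.1] with the product of $n/m$ copies of $q_m$:
$$I(x^n;y^n)\le\mathbb E\log\frac{p(y^n\mid x^n)}{\prod_kp(y_k\mid x_k)}+\sum_{\text{blocks}}\mathbb E\log\frac{\prod_{k\in\text{block}}p(y_k\mid x_k)}{q_m(y_{\text{block}})}.$$
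By data processing, the first term is at most $D(P_{\Theta^n}\|U)\le n\gamma$. Each block term is controlled by (24) and (31). Therefore
$$\limsup_{\rho\to\infty}\Bigl[C(\rho)-\chi\log\frac\rho\pi+T\log2\pi\Bigr]\le\log Z-\chi+\gamma-\frac1m\mathbb E\log\ell(\phi^m).$$

First let $\delta\to0$. Then optimize over $\ell$. By the Donsker–Varadhan formula, the supremum of $\mathbb E\log\ell(\phi^m)$ is $D(P_{\phi^m}\|U)$. Finally let $m\to\infty$. This proves the upper bound in (22). ∎
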